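\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cof}{Cof}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\essinf}{ess-inf}
\def\LL{\mathbb{L}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\F{\mathscr{F}}
\def\ep{\varepsilon}
\def\per{\mathrm{per}}
\def\ase{\alpha_{\mathrm{se}}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{Sharp thresholds for the loss of ellipticity through homogenization in linear elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the periodic homogenization of isotropic, strongly elliptic elasticity tensors $\LL$ in any dimension $N\ge2$. For $N=3$, Briane and Pallares-Mart\'in proved that a laminate $\LL(y_1)$ keeps its strong ellipticity if it is periodically coercive and becomes nonnegative after a translation by cofactors. They left open whether some weakly coercive isotropic laminate can lose it. We remove the periodic coercivity from their theorem, obtain the optimal bound $\ase(\LL^0)\ge\frac7{16}\ase(\LL)$, and extend the result up to the exact threshold at which it fails. We answer their question positively, and show that the loss occurs for an open set of pairs of phases. Beyond laminates, we prove that ellipticity can be lost under the cofactor condition itself, with one convex inclusion per cell. Under that condition and periodic coercivity, at most one direction degenerates. In contrast, a Baire-generic mixture of two critical phases has an isotropic homogenized tensor which degenerates in every direction.
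\end{abstract}

\section{Introduction}

Let $\Omega$ be a bounded domain of $\RR^N$, $N\ge2$, and let $Y:=[0,1)^N$. We consider the energies
\begin{equation}\label{energy}
\F^\ep(v):=\int_\Omega\LL(x/\ep)\nabla v:\nabla v\,dx,\qquad v\in H^1_0(\Omega;\RR^N).
\end{equation}
Throughout, the tensor $\LL$ is bounded, measurable, $Y$-periodic, isotropic and strongly elliptic:
\begin{equation}\label{iso}
\LL(y)M:M=\lambda(y)(\tr M)^2+2\mu(y)|M^s|^2,\qquad
\ase(\LL):=\essinf\min\{\mu,\lambda+2\mu\}>0 .
\end{equation}
The energy density may take negative values. Its stability is measured by the constants
\[
\Lambda(\LL):=\inf_{v\in C_c^\infty(\RR^N;\RR^N)}\frac{\int_{\RR^N}\LL\nabla v:\nabla v}{\int_{\RR^N}|\nabla v|^2},\qquad
\Lambda_\per(\LL):=\inf_{v\in H^1_\per(Y;\RR^N)}\frac{\int_Y\LL\nabla v:\nabla v}{\int_Y|\nabla v|^2},
\]
and $\LL$ is called weakly coercive if $\Lambda(\LL)\ge0$. Geymonat, M\"uller and Triantafyllidis \cite[Theorem~3.4]{GMT} proved that if $\Lambda(\LL)\ge0$ and $\Lambda_\per(\LL)>0$, then $\F^\ep$ $\Gamma$-converges for the weak topology of $H^1_0$ to $\F^0(v):=\int_\Omega\LL^0\nabla v:\nabla v\,dx$, where
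\begin{equation}\label{cell}
\LL^0M:M:=\inf_{v\in H^1_\per(Y;\RR^N)}\int_Y\LL(M+\nabla v):(M+\nabla v)\,dy .
\end{equation}
Let $\ase(\LL^0)$ be the minimum of $\LL^0M:M$ over the rank-one matrices of norm one. A loss of strong ellipticity is justified by this theorem when
\begin{equation}\label{loss}
\Lambda(\LL)=0,\qquad\Lambda_\per(\LL)>0,\qquad\ase(\LL^0)=0 .
\end{equation}

Guti\'errez \cite{G} found that the lamination formula gives a degenerate tensor for two phases in equal proportions with $\lambda_a+\mu_a+\mu_b=0$. In dimension two, Briane and Francfort \cite{BF1} established \eqref{loss} for this laminate. They also showed that it is essentially the only example among the laminates which become nonnegative after adding a multiple of the determinant. The planar theory was continued in \cite{FG,BF2,GR}. Francfort and Gloria \cite{FG} excluded the loss for a class of matrix-inclusion composites with isotropic $\LL^0$. Briane and Francfort \cite{BF2} obtained $\Gamma$-convergence in the weak $L^2$ topology. Gloria and Ruf \cite{GR} proved, for Guti\'errez' phases and under geometric assumptions on the interfaces, that only his laminate degenerates.

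Dimension three was studied by Briane and Pallares-Mart\'in \cite{BP} under the condition that, for some constant matrix $D$,
\begin{equation}\label{cof}
\LL(y)M:M+D:\Cof M\ge0\qquad\mbox{for a.e. }y\mbox{ and all }M\in\RR^{3\times3}.
\end{equation}
Their main result \cite[Theorem~3.3]{BP} states that $\ase(\LL^0)>0$ for every laminate $\LL=\LL(y_1)$ satisfying \eqref{cof} and $\Lambda_\per(\LL)>0$. Whether a weakly coercive isotropic laminate can degenerate is left open in \cite[Remark~3.5]{BP}. They obtain a loss of ellipticity with three phases and two successive laminations \cite[Theorem~3.9]{BP}. That result requires $4\mu_a+3\lambda_a>0$, and the positivity of $\Lambda_\per$ is not established there.

\bigskip
Our purpose is to find the sharp form of these results. It is expressed through
\begin{equation}\label{rho}
m:=\essinf\mu,\qquad\rho(y):=\frac{\mu(y)-m}{\lambda(y)+2\mu(y)},\qquad r:=\|\rho\|_{L^\infty}.
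\end{equation}
Condition \eqref{cof} is equivalent to $r\le\frac34$ (Lemma~\ref{lem.cof}). For laminates the true threshold is $r=1$. In every dimension, and with no assumption on $\Lambda_\per$, we prove for $r\le1$ the optimal bounds
\[
\Lambda(\LL)\ge(1-r)\,\ase(\LL),\qquad\ase(\LL^0)\ge(1-r^2)\,\ase(\LL),
\]
and we characterize the degenerate cases (Theorem~\ref{th.lam}). We then show that \eqref{loss} holds for Guti\'errez' laminate in every dimension, which answers the question of \cite{BP}. It also holds, with suitable proportions, for an open set of pairs of phases with $r>1$ (Theorem~\ref{th.open}). Thus the loss requires no equality between the Lam\'e coefficients, in contrast with the planar examples of \cite{BF1,BF2,GR}. We do not classify all weakly coercive laminates with $r>1$.

For general geometries in dimension three the threshold is $r=\frac34$. Take any strongly elliptic phase with $3\lambda_a+2\mu_a<0$. We obtain \eqref{loss} with two phases and one scale, by placing convex inclusions or fibers of this phase in a very strongly elliptic matrix (Theorem~\ref{th.incl}). Under \eqref{cof} and $\Lambda_\per(\LL)>0$, at most one direction degenerates, whatever the geometry (Theorem~\ref{th.one}). Without periodic coercivity, a generic mixture of the same two phases degenerates in all directions (Theorem~\ref{th.gen}).

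\bigskip
Section~2 contains the coercivity estimates, which rest on a translation with a variable coefficient. Laminates are treated in Sections~3.1 and~3.2, and other geometries in Sections~3.3 and~3.4. The inclusions are constructed in the Appendix.

\subsubsection*{Notations}
\begin{itemize}
\item $M^s$ and $M^a$ are the symmetric and antisymmetric parts of $M$, and $(\nabla v)_{ij}=\partial_jv_i$.
\item $T(M):=(\tr M)^2-\tr(M^2)=(\tr M)^2-|M^s|^2+|M^a|^2$ for a square matrix $M$. This form vanishes on rank-one matrices. For $N=3$ it equals $2\tr\Cof M$.
\item A real quadratic form $q$ is extended to complex arguments as the Hermitian form $q(A+iB):=q(A)+q(B)$.
\item $\av{f}$ is the mean of $f$ over $Y$, and $\Var f:=\av{f^2}-\av f^2$. For a periodic set $E$, $\chi_E$ is its characteristic function and $|E|:=\av{\chi_E}$.
\item For $2\le n<N$, a periodic tensor or set is \emph{of type $n$} if it depends only on $y_1,\dots,y_{n-1}$. Every periodic tensor or set is of type $N$. Thus laminates are of type $2$.
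\item $r_n:=\dfrac n{2(n-1)}$, so that $r_2=1$ and $r_3=\frac34$.
\end{itemize}

\section{The coercivity results}

\subsection{A translation with a variable coefficient}

\begin{theorem}\label{th.coer}
Let $\LL$ be of type $n$, with $r\le r_n$. Then each of $\Lambda(\LL)$, $\Lambda_\per(\LL)$ and $\ase(\LL^0)$ is at least $(1-r/r_n)\,\ase(\LL)$.
\end{theorem}

For $n=N$ the proof uses the constant translation of \cite{G,BF1,BP}. For $n<N$ we add a null Lagrangian in the variables on which $\LL$ does not depend. Its coefficient may then vary with the other variables. The bound on $\Lambda(\LL)$ is optimal for every $n$ (Remark~\ref{rem.sharp}).

\begin{proof}
For $M\in\RR^{N\times N}$ put $M'':=(M_{ij})_{i,j\ge n}$, $\tau:=\frac1n\tr M$, and
\[
R_n(M):=|M^s|^2-\tfrac1n(\tr M)^2+T(M'').
\]
The $n$ numbers $M_{11},\dots,M_{n-1,n-1},\tr M''$ have mean $\tau$. Hence
\begin{equation}\label{R}
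R_n(M)=\sum_{i<n}(M_{ii}-\tau)^2+(\tr M''-\tau)^2+2\sum_{i<n,\ j>i}(M^s_{ij})^2+|(M'')^a|^2\ge0 .
\end{equation}
In particular $R_N(M)=|M^s-\tau I_N|^2$. Define
\[
W_n(y,M):=\LL(y)M:M+2m\,T(M)+2(\mu(y)-m)\,T(M'').
\]
Expanding gives
\begin{equation}\label{W}
W_n(y,M)=(\lambda+2\mu)\Big(1-\frac\rho{r_n}\Big)(\tr M)^2+2(\mu-m)R_n(M)+2m|M^a|^2 .
\end{equation}

Let $H$ be a field of one of the following kinds:
\begin{itemize}
\item[(a)] $H=\nabla v$, with $v\in C_c^\infty(\RR^N;\RR^N)$;
\item[(b)] $H=\xi\otimes\eta+\nabla v$, with $\xi,\eta\in\RR^N$ and $v\in H^1_\per(Y;\RR^N)$;
\item[(c)] $H=\nabla U+iU\otimes\eta$, with $\eta\in\RR^N$ and $U\in H^1_\per(Y;\CC^N)$.
\end{itemize}
Integrals are taken over $\RR^N$ in case (a), and over $Y$ otherwise. Every Fourier mode of $H$ is the tensor product of a complex vector and a real vector. So $\int T(H)=0$ by Plancherel's theorem. The same argument in the variables $y_n,\dots,y_N$ gives $\int T(H'')\,dy_n\cdots dy_N=0$ for a.e.\ $(y_1,\dots,y_{n-1})$. If $n<N$, then $\mu$ does not depend on $y_n,\dots,y_N$. If $n=N$, then $T(H'')=0$ pointwise. Therefore, for any value of $r$,
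\begin{equation}\label{id}
\int\LL H:\bar H=\int W_n(y,H),\qquad\int|H|^2=\int\big(|\tr H|^2+2|H^a|^2\big).
\end{equation}
If $r\le r_n$, then \eqref{R}--\eqref{id} yield $\int\LL H:\bar H\ge(1-r/r_n)\,\ase(\LL)\int|H|^2$. The theorem follows from cases (a) and (b), since $\av{|H|^2}\ge|\xi\otimes\eta|^2$ in case (b).
\end{proof}

\begin{lemma}\label{lem.cof}
For $N=3$, condition \eqref{cof} holds for some $D$ if and only if $r\le\frac34$.
\end{lemma}

\begin{proof}
If $r\le\frac34$, then $W_3\ge0$, which is \eqref{cof} with $D=4mI_3$. Conversely, replace $M$ by $OMO^T$ in \eqref{cof} and average over $O\in SO(3)$. By isotropy, \eqref{cof} then holds with $dI_3$ in place of $D$, where $d=\frac13\tr D$. The choice $M=\diag(1,-1,0)$ gives $d\le4m$. The choice $M=I_3$ gives $3\lambda+2\mu+d\ge0$. Hence $3\lambda+2\mu+4m\ge0$, that is, $\rho\le\frac34$.
\end{proof}

The next fact comes from \cite{GMT}. We include a short proof.

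\begin{lemma}\label{lem.test}
Every field $H$ of kind {\rm(b)} satisfies $\Lambda(\LL)\av{|H|^2}\le\av{\LL H:H}$. In particular, $\Lambda(\LL)\ge0$ implies $\ase(\LL^0)\ge\Lambda(\LL)$.
\end{lemma}

\begin{proof}
We may assume that $v$ is smooth and $|\eta|=1$. For $\varphi\in C_c^\infty(\RR^N)$ set $u_\ep:=\varphi\,\xi+\ep\,(\partial_\eta\varphi)\,v(x/\ep)$. Then
\[
\nabla u_\ep=(\partial_\eta\varphi)\,H(x/\ep)+\xi\otimes\nabla_\perp\varphi+O(\ep),
\]
where $\nabla_\perp\varphi$ is the component of $\nabla\varphi$ orthogonal to $\eta$. By scaling, $\Lambda(\LL)\int|\nabla u_\ep|^2\le\int\LL(x/\ep)\nabla u_\ep:\nabla u_\ep$. Let $\ep\to0$. Then choose functions $\varphi$ with $\|\partial_\eta\varphi\|_{L^2}=1$ and $\|\nabla_\perp\varphi\|_{L^2}\to0$.
\end{proof}

\subsection{Two-phase tensors with $\Lambda(\LL)\ge0$ and $\Lambda_\per(\LL)>0$}

Let $\LL_a,\LL_b$ be constant, isotropic and strongly elliptic. For a periodic set $E$ with $0<|E|<1$, put $\LL_E:=\chi_E\LL_a+(1-\chi_E)\LL_b$. We call the pair $(\LL_a,\LL_b)$ \emph{$n$-critical} if
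\begin{equation}\label{crit}
n\lambda_a+2\mu_a+2(n-1)\mu_b=0 .
\end{equation}
This means that $\mu_a-\mu_b=r_n(\lambda_a+2\mu_a)>0$, so that $m=\mu_b$ and $\rho=r_n\chi_E$. Formula \eqref{W} becomes
\begin{equation}\label{Wc}
W_n(y,M)=2(\mu_a-\mu_b)\,\chi_E\,R_n(M)+(\lambda_b+2\mu_b)(1-\chi_E)(\tr M)^2+2\mu_b|M^a|^2 .
\end{equation}
Every strongly elliptic $\LL_a$ with $n\lambda_a+2\mu_a<0$ belongs to an $n$-critical pair in which $\LL_b$ is very strongly elliptic, that is, positive definite on symmetric matrices. Indeed, define $\mu_b$ by \eqref{crit} and take any $\lambda_b\ge0$.

\begin{proposition}\label{prop.per}
Let the pair be $n$-critical and let $E$ be of type $n$. Assume that $E=Z+\ZZ^N$ up to a null set, where $Z$ is a bounded connected Lipschitz open set with pairwise disjoint integer translates. Then $\Lambda(\LL_E)\ge0$ and $\Lambda_\per(\LL_E)>0$.
\end{proposition}

As in \cite{BF1,BP}, we use the inequality of Ne\v cas \cite{Ne}: on a bounded connected Lipschitz open set $Z$, every $\tau\in L^2(Z)$ satisfies $\min_c\|\tau-c\|_{L^2(Z)}\le C\|\nabla\tau\|_{H^{-1}(Z)}$.

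\begin{proof}
We first show that every $u\in H^1(Z;\CC^N)$ satisfies
\begin{equation}\label{rig}
\min_{c\in\CC}\int_Z|\dive u-c|^2\le C_Z\int_Z\big(R_n(\nabla u)+|(\nabla u)^a|^2\big).
\end{equation}
Put $\tau:=\frac1n\dive u$, $A:=\partial_1u-\tau e_1$ and $B:=\nabla u_1-\tau e_1$. By \eqref{R}, the right-hand side of \eqref{rig} controls $\int_Z(|A|^2+|B|^2)$. In the sense of distributions,
\[
(n-1)\,\partial_1\tau=\dive A,\qquad\partial_j\tau=\partial_1B_j-\partial_jB_1\quad\mbox{for }j\ge2 .
\]
So \eqref{rig} follows from the inequality of Ne\v cas.

Now let $v\in H^1_\per(Y;\RR^N)$ and $\mathscr E:=\av{\LL_E\nabla v:\nabla v}$. By \eqref{id}, \eqref{Wc} and \eqref{rig}, there is a constant $c$ such that
\[
\av{|\dive v-c\chi_E|^2}+\av{|(\nabla v)^a|^2}\le C\mathscr E .
\]
Since $\av{\dive v}=0$, we have $|c|^2|E|^2\le C\mathscr E$. The second identity of \eqref{id} then gives $\av{|\nabla v|^2}\le C'\mathscr E$. Weak coercivity follows from Theorem~\ref{th.coer}.
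\end{proof}

\section{Loss of ellipticity through homogenization}

\subsection{Rank-one lamination: optimal bounds}

\begin{theorem}\label{th.lam}
Let $N\ge2$, and let $\LL=\LL(y_1)$ satisfy \eqref{iso} and $r\le1$.
\begin{itemize}
\item[\rm(i)] We have $\Lambda(\LL)\ge(1-r)\,\ase(\LL)$ and
\begin{equation}\label{bound}
\ase(\LL^0)\ge(1-4\Var\rho)\,\ase(\LL)\ge(1-r^2)\,\ase(\LL).
\end{equation}
For each $r\in[0,1]$, there is a laminate for which all three inequalities are equalities.
\item[\rm(ii)] We have $\ase(\LL^0)=0$ if and only if $\rho$ is the characteristic function of a set of measure $\frac12$. In that case $\Lambda(\LL)=0$, and $\LL^0(\eta\otimes\eta):(\eta\otimes\eta)=0$ for all $\eta\perp e_1$.
\end{itemize}
\end{theorem}

\begin{remark}
By Lemma~\ref{lem.cof}, for a three-dimensional laminate condition \eqref{cof} alone implies
\[
\Lambda(\LL)\ge\tfrac14\,\ase(\LL),\qquad\ase(\LL^0)\ge\tfrac7{16}\,\ase(\LL),
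\]
and both constants are optimal. The laminates of \cite[Theorem~3.3]{BP} are therefore coercive, and their periodic coercivity is automatic. For $N=2$, the characterization {\rm(ii)} goes back to \cite{BF1}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th.lam}]
Theorem~\ref{th.coer} with $n=2$ gives the bound on $\Lambda(\LL)$, and also $\Lambda_\per(\LL)\ge0$.

\medskip\noindent
{\it Step 1.} Reduction to one variable.

\noindent
This step uses only $\LL=\LL(y_1)$ and $\Lambda_\per(\LL)\ge0$. In \eqref{cell} write $v=v_0(y_1)+\tilde v$, where $v_0$ is the average of $v$ in $y_2,\dots,y_N$. The field $\nabla\tilde v$ has zero mean on almost every slice $\{y_1=t\}$. So the cross term in the energy vanishes, and $\tilde v$ contributes a nonnegative amount. Thus
\begin{equation}\label{oneD}
\LL^0M:M=\inf\big\{\av{\LL H:H}:\ H=M+f(y_1)\otimes e_1,\ f\in L^2(0,1;\RR^N),\ \av f=0\big\}.
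\end{equation}
By isotropy, $\LL^0$ is invariant under the orthogonal maps which fix $e_1$.

\medskip\noindent
{\it Step 2.} Proof of \eqref{bound}.

\noindent
Let $M=\xi\otimes\eta$. By Step~1 we may assume that $\eta\in\operatorname{span}(e_1,e_2)$. Then only the first two columns of a field $H$ in \eqref{oneD} can be nonzero. Set
\[
z:=(H_{11}+H_{22},\,H_{21}-H_{12}),\quad w:=(H_{11}-H_{22},\,H_{21}+H_{12}),\quad h:=(H_{ij})_{i\ge3,\,j\le2}.
\]
We have $2R_2(H)=|w|^2+|h|^2$ and $2|H^a|^2=z_2^2+|h|^2$. Hence
\begin{equation}\label{W2}
W_2(y,H)=(\lambda+2\mu)\big[(1-\rho)z_1^2+\rho|w|^2\big]+mz_2^2+\mu|h|^2 .
\end{equation}
Since $0\le\rho\le1$, it follows from \eqref{id} that
\begin{equation}\label{low}
\av{\LL H:H}\ge\ase(\LL)\av{(1-\rho)|z|^2+\rho|w|^2+|h|^2}.
\end{equation}
The vectors $z$ and $w$ have the same fluctuation $g:=(f_1,f_2)$, so that $z=\av z+g$ and $w=\av w+g$. Their means have the same length $\sigma:=(\xi_1^2+\xi_2^2)^{1/2}|\eta|$. Using $\av g=0$ and completing the square, we get
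\begin{align*}
\av{(1-\rho)|z|^2+\rho|w|^2}
&=\sigma^2+2\av{(\rho-\av\rho)\,g}\cdot\av{w-z}+\av{|g|^2}\\
&\ge\sigma^2-|\av{w-z}|^2\Var\rho\ \ge\ (1-4\Var\rho)\,\sigma^2 .
\end{align*}
Moreover $\av{|h|^2}\ge|\av h|^2=|M|^2-\sigma^2$. Together with \eqref{low}, this proves the first inequality of \eqref{bound}. The second follows from
\begin{equation}\label{var}
\Var\rho\le\av\rho\big(r-\av\rho\big)\le r^2/4 .
\end{equation}

\medskip\noindent
{\it Step 3.} The cases of equality.

\noindent
If $\ase(\LL^0)=0$, then $r=1$ and equality holds throughout \eqref{var}. Hence $\rho\in\{0,1\}$ a.e.\ and $\av\rho=\frac12$.

Conversely, let $\chi(y_1)$ be a characteristic function of mean $\frac12$. The fields
\begin{equation}\label{Ht}
H_t:=e_2\otimes e_2+t\,(2\chi-1)\,e_1\otimes e_1,\qquad t\in\RR,
\end{equation}
are admissible in \eqref{oneD} for $M=e_2\otimes e_2$. If $\rho=\chi$, then \eqref{W2} gives $W_2(y,H_1)=0$. Step~1 and Lemma~\ref{lem.test} now yield (ii).

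Finally take $\mu=1+r\chi$ and $\lambda+2\mu=1$. Then $\ase(\LL)=1$ and $\rho=r\chi$. By \eqref{W2},
\[
\av{\LL H_1:H_1}=2(1-r)=(1-r)\av{|H_1|^2},\qquad\av{\LL H_r:H_r}=1-r^2 .
\]
With Lemma~\ref{lem.test}, this proves the optimality in (i).
\end{proof}

\subsection{Rank-one lamination at and beyond the threshold}

For a pair $(\LL_a,\LL_b)$ and $\theta\in(0,1)$, let $\LL_\theta$ denote the laminate $\LL_E$ with $E=\{y:y_1\in(0,\theta)+\ZZ\}$. Distances between tensors are measured in the operator norm.

\begin{theorem}\label{th.open}
Let $N\ge2$, and let $(\LL_a^*,\LL_b^*)$ be a $2$-critical pair, that is, $\lambda_a^*+\mu_a^*+\mu_b^*=0$. Denote its laminates by $\LL^*_\theta$.
\begin{itemize}
\item[\rm(i)] The laminate $\LL^*_{1/2}$ satisfies \eqref{loss}.
\item[\rm(ii)] There is $\delta>0$ such that, for all isotropic $\LL_a,\LL_b$ within distance $\delta$ of $\LL_a^*,\LL_b^*$ and all $\theta\in[\frac14,\frac34]$, we have $\Lambda_\per(\LL_\theta)>0$ and
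\begin{equation}\label{equiv}
\Lambda(\LL_\theta)\ge0\iff\ase(\LL_\theta^0)\ge0 .
\end{equation}
If in addition $\lambda_a+\mu_a+\mu_b<0$, then $\LL_\theta$ satisfies \eqref{loss} for some $\theta\in(\frac14,\frac12)$ and for some $\theta\in(\frac12,\frac34)$.
\end{itemize}
\end{theorem}

\begin{remark}
An example for {\rm(i)} is $(\lambda_a^*,\mu_a^*)=(-3,2)$ and $(\lambda_b^*,\mu_b^*)=(1,1)$. The degeneracy of the lamination formula in {\rm(i)} is due to Guti\'errez \cite{G}. The new point is that $\Lambda\ge0$ and $\Lambda_\per>0$ for $N\ge3$. Part {\rm(ii)} shows that the assumption $r\le1$ of Theorem~\ref{th.lam}\,{\rm(ii)} cannot be replaced by $\Lambda(\LL)\ge0$, even for $N=2$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th.open}]
Part (i) follows from Theorem~\ref{th.lam}\,(ii) and from Proposition~\ref{prop.per}, applied with $Z_\theta:=(0,\theta)\times(0,1)^{N-1}$.

For (ii), take $\delta\le\frac12\ase(\LL^*_{1/2})$, so that the tensors are uniformly bounded and uniformly strongly elliptic. We shall decrease $\delta$ finitely many times. All other constants depend only on $N$ and on the starred pair.

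By an affine change of variables, the Ne\v cas constants of the boxes $Z_\theta$ are bounded for $\theta\in[\frac14,\frac34]$. The proof of Proposition~\ref{prop.per} thus gives a uniform positive lower bound for $\Lambda_\per(\LL_\theta^*)$. Hence $\Lambda_\per(\LL_\theta)>0$ for small $\delta$, and \eqref{oneD} applies to $\LL_\theta$.

The direct implication in \eqref{equiv} follows from Lemma~\ref{lem.test}. For the converse, assume that $\ase(\LL_\theta^0)\ge0$. We use Bloch waves, as in \cite{GMT}. Apply to a compactly supported displacement the Fourier transform in $y_2,\dots,y_N$ and the Bloch transform in $y_1$. By isotropy, the transverse wave vector may be taken along $e_2$. It is therefore enough to prove that $\av{\LL_\theta G:\bar G}\ge0$ for
\begin{equation}\label{G}
G=U'\otimes e_1+iU\otimes(\omega e_1+ke_2),\qquad U=U(y_1)\in H^1_\per(0,1;\CC^N),
\end{equation}
with $|\omega|\le\pi$ and $k>0$.

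\medskip\noindent
{\it Step 1.} An estimate for the critical pair.

\noindent
We claim that for all $\omega\in\RR$ and $k>0$,
\begin{equation}\label{bend}
\av{\LL_\theta^*G:\bar G}\ge c_0\min(1,k^2)\av{|G|^2},\qquad c_0>0 .
\end{equation}
Apply \eqref{rig} on $Z_\theta$ to $u:=e^{i(\omega y_1+ky_2)}U(y_1)$, whose gradient is $e^{i(\omega y_1+ky_2)}G$. For every $A\in\CC$,
\[
\min_{c\in\CC}\int_0^1|Ae^{iky_2}-c|^2dy_2=|A|^2\Big(1-\frac{\sin^2(k/2)}{(k/2)^2}\Big)\ge C^{-1}\min(1,k^2)\,|A|^2 .
\]
So, by \eqref{id} and \eqref{Wc}, the left-hand side of \eqref{bend} controls $\min(1,k^2)\int_0^\theta|\tr G|^2$. It also controls $\int_\theta^1|\tr G|^2$ and $\av{|G^a|^2}$. The second identity of \eqref{id} gives \eqref{bend}.

\medskip\noindent
{\it Step 2.} Wave vectors almost normal to the layers.

\noindent
Write $G=(U'+i\omega U)\otimes e_1+ikU\otimes e_2$. For $|\omega|\le\pi$, Fourier series give $\|U'+i\omega U\|_{L^2}\ge|\omega|\,\|U\|_{L^2}$. If $|\omega|\ge s_0k$ with $s_0\ge1$, it follows that
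\[
\av{\LL_\theta G:\bar G}\ge\big(\ase(\LL_\theta)-C/s_0\big)\,\|U'+i\omega U\|_{L^2}^2 .
\]
Fix $s_0$ so large that the right-hand side is nonnegative.

\medskip\noindent
{\it Step 3.} The other wave vectors.

\noindent
Let $\omega=sk$ with $|s|\le s_0$, and put $\eta:=se_1+e_2$. Writing $U=\xi/(ik)+V$ with $\xi\in\CC^N$ and $\av V=0$, we get
\[
G=\xi\otimes\eta+V'\otimes e_1+ikV\otimes\eta .
\]
For fixed $s$, this expression makes sense for all real $k$. By strong ellipticity and Poincar\'e's inequality, there is $k_1\in(0,1]$ such that the energy with $\xi=0$ is uniformly coercive in $V$ for $|k|\le k_1$. For such $k$, define the Hermitian matrix $S(k)$ by
\[
S(k)\xi\cdot\bar\xi:=\min_V\av{\LL_\theta G:\bar G}.
\]
Define $S^*(k)$ in the same way from $\LL^*_\theta$.

These matrices are Schur complements of operators which are polynomial in $k$, with uniformly bounded coefficients and a uniformly invertible $V$-block. Hence their $k$-derivatives up to order four are uniformly bounded on $[-k_1,k_1]$, and $|S(k)-S^*(k)|\le C\delta$. Complex conjugation gives $S(-k)=\overline{S(k)}$. Therefore $P(k):=\det S(k)$ is real and even, and for some real number $P_2$,
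\begin{equation}\label{taylor}
|P(k)-P(0)-P_2k^2|\le C_1k^4\qquad\mbox{for }|k|\le k_1 .
\end{equation}
By \eqref{oneD}, $S(0)\xi\cdot\xi=\LL_\theta^0(\xi\otimes\eta):(\xi\otimes\eta)$ for real $\xi$. Our assumption thus gives $P(0)\ge0$.

Let $0<k\le k_1$. Since $\av G=\xi\otimes\eta$ and $|\eta|\ge1$, estimate \eqref{bend} gives $S^*(k)\ge c_0k^2I_N$. By \eqref{Wc} and Jensen's inequality,
\[
S^*(k)\xi\cdot\bar\xi\ge2\mu_b^*\,|(\xi\otimes\eta)^a|^2\ge\mu_b^*|\xi|^2\qquad\mbox{if }\xi\cdot\eta=0 .
\]
So at least $N-1$ eigenvalues of $S^*(k)$ are not smaller than $\mu_b^*$. Consequently $\det S^*(k)\ge c_1k^2$, with $c_1:=c_0(\mu_b^*)^{N-1}$.

Fix $k_0\in(0,k_1]$ with $4C_1k_0^2<c_1$. Then choose $\delta\le c_0k_0^2$ so small that $P(k_0)\ge c_1k_0^2/2$, and that $S(k)$ has at least $N-1$ positive eigenvalues for $0<k\le k_0$. Using \eqref{taylor} at $k$ and at $k_0$, we obtain for $0<k\le k_0$
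\[
P(k)\ge\Big(1-\frac{k^2}{k_0^2}\Big)P(0)+\frac{k^2}{k_0^2}\,P(k_0)-2C_1k_0^2k^2\ge\Big(\frac{c_1}2-2C_1k_0^2\Big)k^2>0 .
\]
Hence $S(k)$ is positive definite for $0<k\le k_0$. For $k\ge k_0$, estimate \eqref{bend} gives directly
\[
\av{\LL_\theta G:\bar G}\ge(c_0k_0^2-\delta)\av{|G|^2}\ge0 .
\]
This proves \eqref{equiv}.

\medskip\noindent
{\it Step 4.} Choice of $\theta$.

\noindent
By Jensen's inequality, $f$ in \eqref{oneD} may be taken constant in each layer. That is, $f=(\chi_E-\theta)\,\zeta$ with $\zeta\in\RR^N$. The energy is then a quadratic polynomial in $\zeta$ with positive definite leading part. So $\ase(\LL_\theta^0)$ is continuous in $(\theta,\LL_a,\LL_b)$.

For the starred pair and $\theta\in\{\frac14,\frac34\}$, it is positive by \eqref{bound}. It remains positive at these two values for small $\delta$. For $\theta=\frac12$, the field $H_1$ of \eqref{Ht} gives
\[
\ase(\LL^0_{1/2})\le\av{\LL_{1/2}H_1:H_1}=2(\lambda_a+\mu_a+\mu_b).
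\]
If this number is negative, then $\ase(\LL^0_\theta)$ vanishes somewhere in each of the intervals $(\frac14,\frac12)$ and $(\frac12,\frac34)$. At such a zero, $\Lambda(\LL_\theta)\ge0$ by \eqref{equiv}. Lemma~\ref{lem.test} then gives $\Lambda(\LL_\theta)=0$.
\end{proof}

\subsection{Inclusions and fibers}

We now leave the class of laminates. For $N=3$, all mixtures of a $3$-critical pair satisfy \eqref{cof}. The next theorem shows that they can nevertheless lose strong ellipticity.

\begin{theorem}\label{th.incl}
\begin{itemize}
\item[\rm(i)] Let $(\LL_a,\LL_b)$ be $N$-critical, let $\eta$ be a unit vector, and let $0<\theta<1/N$. There is a bounded convex open set $K\subset\RR^N$ of volume $\theta$, whose integer translates have disjoint closures, such that $\LL_E$ satisfies \eqref{loss} for $E:=K+\ZZ^N$, and
\[
\LL_E^0(\eta\otimes\eta):(\eta\otimes\eta)=0 .
\]
\item[\rm(ii)] Let $(\LL_a,\LL_b)$ be $n$-critical, with $2\le n\le N$. The same conclusions hold with $\eta=e_n$ and $E:=(K+\ZZ^{n-1})\times\RR^{N-n+1}$, for a bounded convex open set $K\subset\RR^{n-1}$ of volume $1/n$.
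\end{itemize}
\end{theorem}

These examples are optimal both in the number of degenerate directions and in the volume fraction.

\begin{theorem}\label{th.one}
Let $\LL$ satisfy \eqref{iso}, $r\le r_N$ and $\Lambda_\per(\LL)>0$.
\begin{itemize}
\item[\rm(i)] All rank-one matrices $M$ with $\LL^0M:M=0$ are multiples of a single matrix $\eta\otimes\eta$. In particular, $\LL^0$ is strongly elliptic if it is isotropic or has cubic symmetry.
\item[\rm(ii)] Assume that $\LL=\LL_E$ for an $N$-critical pair, with $E$ open and connected in the torus $\RR^N/\ZZ^N$. If $\ase(\LL^0)=0$, then $|E|\le1/N$.
\end{itemize}
\end{theorem}

\begin{remark}
For $N=3$, Theorem~\ref{th.incl} applies to every strongly elliptic phase with $3\lambda_a+2\mu_a<0$. For $N=2$, it concerns the phases studied in \cite{GR}. There, the loss is excluded for periodic inclusions of $\LL_a$ in a connected matrix when the interface contains a segment or a circular arc (assumption {\rm(B3)}). Theorem~\ref{th.incl}\,{\rm(i)} shows that this assumption cannot be dropped, even with one inclusion per cell, contrary to a remark in Section~3 of the arXiv version of \cite{GR}.

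Theorem~\ref{th.one}\,{\rm(i)} extends the result of \cite{FG} on isotropy to all dimensions and all periodically coercive geometries.
\end{remark}

The sets $K$ are the microstructures of Vigdergauz \cite{V,GK} in the plane. In general they are the periodic E-inclusions which Liu, James and Leo \cite{LJL} constructed from an obstacle problem. We need the following statement, including the convexity. It is proved in the Appendix.

\begin{lemma}\label{lem.obst}
Let $\ell\ge1$, and let $Q\in\RR^{\ell\times\ell}$ be symmetric and positive definite. There are a $\ZZ^\ell$-periodic function $\phi\in W^{2,\infty}(\RR^\ell)$ and a bounded convex open set $K\subset\RR^\ell$ of volume $1/(1+\tr Q)$, whose integer translates have disjoint closures, such that
\[
\nabla^2\phi=Q\ \mbox{ in }K+\ZZ^\ell,\qquad\Delta\phi=-1\ \mbox{ a.e.\ outside }K+\ZZ^\ell .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th.incl}]
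In case (i), put $n:=N$ and $c:=1/(N\theta)>1$. Apply Lemma~\ref{lem.obst} with $\ell=N$ and $Q=cI_N-\eta\otimes\eta$. In case (ii), apply it with $\ell=n-1$ and $Q=I_{n-1}$, and regard $\phi$ as a function on $\RR^N$. In both cases $K$ has the stated volume.

The field $H:=\eta\otimes\eta+\nabla^2\phi$ is symmetric, and its trace vanishes outside $E$. In $E$ it equals $cI_N$ in case (i), and $\sum_{j\le n}e_j\otimes e_j$ in case (ii). So $R_n(H)=0$ in $E$ by \eqref{R}. From \eqref{id} and \eqref{Wc} we get $\av{\LL_EH:H}=0$.

Bounded convex open sets are Lipschitz. Proposition~\ref{prop.per}, with $Z=K$ or $Z=K\times(0,1)^{N-n+1}$, gives $\Lambda(\LL_E)\ge0$ and $\Lambda_\per(\LL_E)>0$. By Lemma~\ref{lem.test},
\[
0\le\Lambda(\LL_E)\le\ase(\LL_E^0)\le\LL_E^0(\eta\otimes\eta):(\eta\otimes\eta)\le\av{\LL_EH:H}=0 .\qedhere
\]
\end{proof}

\begin{remark}\label{rem.sharp}
Keep $E$ and $H$ from case {\rm(ii)}, but take any two phases with $\mu_a\ge\mu_b$. By \eqref{W} and \eqref{id},
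\[
\av{\LL_EH:H}=(\lambda_a+2\mu_a)(1-r/r_n)\av{|H|^2}.
\]
By Lemma~\ref{lem.test}, the bound on $\Lambda$ in Theorem~\ref{th.coer} is attained when $\lambda_a+2\mu_a=\ase(\LL_E)$. Moreover, all mixtures of type $n$ of two given phases are weakly coercive if and only if $r\le r_n$. They are all coercive if and only if $r<r_n$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th.one}]
Call a field $H=M+\nabla v$, with $v\in H^1_\per(Y;\RR^N)$, \emph{soft} if $W_N(y,H)=0$ a.e. Since $r\le r_N$, the three terms of \eqref{W} are nonnegative. So a soft field is symmetric, is trace-free on $\{\mu=m\}$, and is a multiple of $I_N$ on $\{\mu>m\}$. Any two soft fields $H,H'$ therefore satisfy
\[
(\tr H)\,H'=(\tr H')\,H\quad\mbox{a.e.}
\]
For $p\in\ZZ^N\setminus\{0\}$, the $p$-th Fourier coefficient of $H$ is symmetric and of the form $\xi\otimes p$. It thus equals $h_p\,p\otimes p/|p|^2$ for some $h_p\in\CC$. With the same notation for $H'$, Parseval's identity gives
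\begin{equation}\label{pars}
\av{(\tr H)\,H'}=(\tr M)\,M'+\sum_{p\ne0}h_{-p}\,h'_p\,\frac{p\otimes p}{|p|^2}.
\end{equation}
Changing $p$ into $-p$ shows that the sum is symmetric in $H$ and $H'$. Hence the means of two soft fields satisfy
\begin{equation}\label{wedge}
(\tr M)\,M'=(\tr M')\,M .
\end{equation}
So far we have not used $\Lambda_\per(\LL)>0$.

That assumption ensures that the infimum in \eqref{cell} is attained. By \eqref{id}, every rank-one matrix $M$ with $\LL^0M:M=0$ is then the mean of a soft field. It is symmetric, so after normalization $M=\eta\otimes\eta$ with $|\eta|=1$. By \eqref{wedge}, there is at most one such matrix. No line is invariant under all symmetries of the cube, so (i) follows.

For (ii), let $H$ be a soft field of mean $\eta\otimes\eta$. In $E$ it is a gradient of the form $c(y)I_N$. This forces $\nabla c=0$, so $c$ is constant by connectedness. Then $\tr H=Nc\chi_E$, and taking means gives $Nc|E|=1$. Now take $H'=H$ in \eqref{pars}, where $h_{-p}h_p=|h_p|^2$. We obtain
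\[
cI_N=Nc^2|E|\,I_N=\av{(\tr H)\,H}\ge\eta\otimes\eta .
\]
Thus $c\ge1$, that is, $|E|\le1/N$.
\end{proof}

\subsection{Generic mixtures}

For $\theta\in(0,1)$, let $\mathscr X_\theta$ be the space of measurable periodic sets with $|E|=\theta$, modulo null sets. It is complete for the distance $|E\triangle E'|$.

\begin{theorem}\label{th.gen}
Let $(\LL_a,\LL_b)$ be $N$-critical and let $\theta\in(0,1)$. For all $E$ in a dense $G_\delta$ subset of $\mathscr X_\theta$, we have $\Lambda(\LL_E)=\Lambda_\per(\LL_E)=0$, and $\LL_E^0$ is isotropic with
\begin{equation}\label{aether}
\mu^0=\mu_b,\qquad\lambda^0+2\mu^0=0 .
\end{equation}
For these sets, $\F^\ep$ $\Gamma$-converges to $\F^0$ on $H^1_0(\Omega;\RR^N)$ endowed with the $L^2$ distance.
\end{theorem}

Relation \eqref{aether} means that ellipticity is lost in every direction. It describes the labile aether of Cauchy and Kelvin, of which \cite{BF2} discusses a planar version with one degenerate direction.

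\begin{proof}
{\it Step 1.} The homogenized tensor.

\noindent
Let $W^E$ denote the form \eqref{Wc} with $n=N$. Since $\av{T(M+\nabla v)}=T(M)$, we have
\[
J_E(M):=\inf_{v\in H^1_\per}\av{W^E(y,M+\nabla v)}=\LL_E^0M:M+2\mu_bT(M).
\]
This is a nonnegative quadratic form in $M$, so its zeros form a vector space. As a function of $E$, it is an infimum of continuous functions, and hence upper semicontinuous.

Fix $p\in\ZZ^N\setminus\{0\}$ and $\kappa>0$. We claim that the open set $\{E\in\mathscr X_\theta:J_E(p\otimes p)<\kappa\}$ is dense. The proof of Theorem~\ref{th.incl}\,(i) provides a periodic set $E_0$ and a periodic Lipschitz map $v_0$ with $W^{E_0}(y,p\otimes p+\nabla v_0)=0$ a.e.

Let $E\in\mathscr X_\theta$ and $0<\delta<\min(\theta,1-\theta)$. The periodic slab $\Sigma:=\{y:p\cdot y\in(0,\delta)+\ZZ\}$ has measure $\delta$. For an integer $j\ge1$, replace $\chi_E(y)$ by $\chi_{E_0}(jy)$ in $\Sigma$. Then restore the volume $\theta$ by a modification outside $\Sigma$. This gives $E_j\in\mathscr X_\theta$ with $|E_j\triangle E|\le2\delta$.

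Let $\zeta$ be a smooth $1$-periodic function of mean one, supported in $(0,\delta)+\ZZ$. The field
\begin{align*}
H_j&:=\zeta(p\cdot y)\,p\otimes p+\nabla\big(j^{-1}\zeta(p\cdot y)\,v_0(jy)\big)\\
&\phantom{:}=\zeta(p\cdot y)\big(p\otimes p+(\nabla v_0)(jy)\big)+O(1/j)
\end{align*}
is the sum of $p\otimes p$ and the gradient of a periodic map. Its main term lies in the kernel of $W^{E_j}(y,\cdot)$ for a.e.\ $y$. Hence $J_{E_j}(p\otimes p)=O(j^{-2})$, which proves the claim.

By Baire's theorem, the sets $E$ with $J_E(p\otimes p)=0$ for all $p\in\ZZ^N$ form a dense $G_\delta$. The matrices $p\otimes p$ span the symmetric matrices. For such $E$ and all symmetric $M$, we thus have
\[
\LL_E^0M:M=-2\mu_bT(M)=2\mu_b|M|^2-2\mu_b(\tr M)^2 .
\]
Since $\LL_E^0M:M$ depends only on $M^s$, this is \eqref{aether}. Both coercivity constants are nonnegative by Theorem~\ref{th.coer}. They vanish by Lemma~\ref{lem.test} and Theorem~\ref{th.one}\,(i).

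\medskip\noindent
{\it Step 2.} The $\Gamma$-convergence.

\noindent
For $u\in H^1_0(\Omega;\RR^N)$ we have
\[
\F^\ep(u)=\int_\Omega W^E(x/\ep,\nabla u)\,dx\ge2\mu_b\int_\Omega|(\nabla u)^a|^2dx=\F^0(u).
\]
The functional $\F^0$ is lower semicontinuous for $L^2$ convergence, which gives the lower bound.

For the upper bound, let $u\in C_c^\infty(\Omega;\RR^N)$. Write $(\nabla u)^s=\sum_ia_i(x)M_i$ in a basis $(M_i)$ of the symmetric matrices. Choose smooth periodic maps $v_i$ with $\av{W^E(y,M_i+\nabla v_i)}\le\kappa^2\le1$, and put $u_\ep:=u+\ep\sum_ia_i(x)\,v_i(x/\ep)$. Then $u_\ep\to u$ in $L^2$, and $\limsup_{\ep\to0}\F^\ep(u_\ep)\le\F^0(u)+C_u\kappa$. Letting $\kappa\to0$, the upper $\Gamma$-limit at $u$ is at most $\F^0(u)$. This extends to $H^1_0$ by density, because the upper $\Gamma$-limit is lower semicontinuous and $\F^0$ is continuous in $H^1_0$.
\end{proof}

\begin{remark}
In Theorem~\ref{th.gen}, recovery sequences cannot always be chosen bounded in $H^1_0$. Take $u=\nabla\varphi$, where $\varphi\in C_c^\infty(\Omega)$ has Hessian $e_1\otimes e_1$ in one ball and $e_2\otimes e_2$ in another. Then $\F^0(u)=0$. Suppose that $u_\ep\rightharpoonup u$ in $H^1_0$ and $\F^\ep(u_\ep)\to0$. Along a subsequence, $\nabla u_\ep$ two-scale converges \cite{A} to a field $\nabla u(x)+\nabla_yu_1(x,y)$. By lower semicontinuity this field is soft for a.e.\ $x$, which contradicts \eqref{wedge}.

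So the $\Gamma$-convergence result \cite[Theorem~2.3]{BP}, which assumes only $\Lambda(\LL)\ge0$, cannot be read as providing exact recovery sequences that converge weakly in $H^1_0$. That result is not used here. All our examples satisfying \eqref{loss} fall under the theorem of \cite{GMT}.
\end{remark}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem.obst}]
We use the obstacle problem of \cite{LJL}, together with the classical comparison of its solution with translates of itself. Set
\[
q(y):=\tfrac12\,Qy\cdot y,\qquad\psi(y):=\min_{j\in\ZZ^\ell}q(y-j).
\]
The function $\psi$ is periodic, nonnegative and Lipschitz, with some constant $L$. Moreover $\psi-q$ is concave, being a minimum of affine functions.

Let $\mathscr S$ be the set of continuous periodic functions $u\le\psi$ with $\Delta u\ge-1$ in the sense of distributions. It contains $0$. Put $\phi:=\sup_{u\in\mathscr S}u$. If $u\in\mathscr S$, then $u(\cdot+h)-L|h|\in\mathscr S$ for all $h\in\RR^\ell$. So $\phi$ is Lipschitz. The sub-mean value inequality for the functions $u+|y|^2/(2\ell)$ passes to the supremum. Hence $\phi\in\mathscr S$.

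On the open set $\{\phi<\psi\}$ we have $\Delta\phi=-1$. Indeed, in a small ball around a point of this set, and in its integer translates, replace $\phi$ by the solution of $\Delta u=-1$ with the same boundary values. The new function is at least $\phi$. It belongs to $\mathscr S$ if the ball is small enough, so it equals $\phi$.

The concavity of $\psi-q$ gives $\frac12\big(\psi(\cdot+h)+\psi(\cdot-h)\big)-q(h)\le\psi$. Therefore $\frac12\big(\phi(\cdot+h)+\phi(\cdot-h)\big)-q(h)$ belongs to $\mathscr S$, and so it is at most $\phi$. This says that $q-\phi$ is convex. Its Hessian is a nonnegative matrix-valued measure, whose trace is at most $(1+\tr Q)\,dy$. Hence $\phi\in W^{2,\infty}(\RR^\ell)$, and in particular $\phi\in C^1(\RR^\ell)$.

The set $A:=\{\phi=q\}$ is the zero set of the nonnegative convex function $q-\phi$, which tends to infinity at infinity. So $A$ is convex and compact. From $\phi\le\psi\le q$ and periodicity we get $\{\phi=\psi\}=A+\ZZ^\ell$. If $y\in A\cap(A+j)$, then $\nabla\phi(y)=Qy=Q(y-j)$, so $j=0$.

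Let $K$ be the interior of $A$, and let $\theta$ be its volume. Then $A\setminus K$ is a null set and $\nabla^2\phi=Q$ in $K$. Finally,
\[
0=\av{\Delta\phi}=\theta\tr Q-(1-\theta),
\]
which gives $\theta=1/(1+\tr Q)$.
\end{proof}

\end{document}
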